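\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent {\bf #1}:}

\title{One Threshold and One Buffer for Space-Optimal\\ Semi-Streaming $(2+\eps)$-Approximate Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Building on work of Paz and Schwartzman (SODA'17), Ghaffari and Wajc (SOSA'19) showed that a $(2+\eps)$-approximate maximum weight matching can be found in one pass, with $O(n\log n\cdot \frac{\log(1/\eps)}{\eps})$ bits of space and $O(1)$ time per edge. Their algorithm evicts edges through a queue at every vertex, and their proof follows the resulting chains of evictions.

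We give a simpler proof of this theorem, with no vertex queues and no chains. All edges are tested against one global threshold, and those that pass are written to one circular buffer. The lost edges are then just the earliest ones, and a single inequality accounts for all of them.
\end{abstract}

\section{Introduction and Related Work}
Maximum weight matching (MWM) has been a benchmark for graph streaming algorithms ever since Feigenbaum et al.~\cite{FKMSZ} proposed the \emph{semi-streaming} model. An algorithm in this model has room for little more than its output. It must therefore forget most edges, including some that looked valuable on arrival. This note gives a rule for forgetting whose cost is very easy to bound.

\paragraph{The Problem and the Model} The edges of a simple graph $G=(V,E)$, with $n\geq 2$ vertices and $m$ edges, are presented once, in arbitrary order. Each edge $e$ comes with a weight $w_e$. For a set of edges $F$ we write $w(F)=\sum_{e\in F}w_e$, and likewise for other functions on edges. Let $M^*$ be a matching of maximum weight. A matching $M$ is \emph{$\alpha$-approximate} if $w(M^*)\leq \alpha\cdot w(M)$. We use the standard setting of \cite{PS,GW}: weights are integers in $[1,W]$ with $W=\poly(n)$, and an operation on $O(\log n)$-bit words takes constant time. Section~\ref{sec:extensions} treats general weights.

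\paragraph{State of the Art} A line of work lowered the approximation ratio from $6$ \cite{FKMSZ} to $4+\eps$ \cite{CS}. Paz and Schwartzman \cite{PS} then reached $2+\eps$, with $O(n\log^2 n)$ bits for constant $\eps$. Ghaffari and Wajc \cite{GW} simplified the analysis and reduced the space to $O(n\log n\cdot\frac{\log(1/\eps)}{\eps})$ bits, which for constant $\eps$ matches the size of the output. Their primal-dual proof is the simplest that we know of, and later work builds on it (see, e.g., \cite{FSPHK,GJS}). Assadi, Jiang and Xiang \cite{AJX} recently showed that no constant ratio below $2$ is possible in this model, even without weights.

\paragraph{Our Contribution} We reprove the theorem of Ghaffari and Wajc, with the same approximation, space and time bounds. The algorithms of \cite{PS,GW} force geometric growth at every vertex separately, so edges become obsolete out of order and have to be tracked individually. We force growth of just one number, the total gain. Edges then become obsolete in their order of arrival. This has two effects: (1) the algorithm needs no vertex queues and no deletions from the middle of a stack, and (2) the whole analysis of evictions is replaced by the one-line calculation in Lemma~\ref{lem:buffer}.

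The ingredients have the following sources. The potentials and the stack are from \cite{BBFNS,PS}. Lemmas~\ref{lem:opt} and~\ref{lem:greedy} adapt the short argument that \cite{GW} give for the algorithm \emph{without} evictions, and we prove both in full. The idea of admitting an element only if it adds a fixed fraction of the value collected so far, and remembering only the latest admissions, appears in Kuhnle's \textsc{QuickStream} \cite{Kuhnle} for submodular maximization under a cardinality constraint. Global cutoffs of other kinds are applied to weights in \cite[Footnote~1]{GW} and to stored gains in \cite{GJS}, in both cases on top of the local admission test of \cite{PS}. Our observation is that a rule like Kuhnle's can replace both that test and the queues, at a cost of only $\eps$ in the ratio.

\paragraph{Roadmap} Section~\ref{sec:review} recalls the earlier approach, for comparison only. Section~\ref{sec:main} contains the new algorithm and the complete proof. Section~\ref{sec:extensions} gives two extensions that the theorem does not need.

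\section{Reviewing the Earlier Algorithms}\label{sec:review}
\subsection{The Basic Algorithm}
All the algorithms discussed here refine one local-ratio procedure \cite{BBFNS,PS}.

\begin{mdframed}[hidealllines=true, backgroundcolor=gray!20]
\textbf{Basic Algorithm}: Give every vertex $v$ a \emph{potential} $\phi_v$, initially zero. The \emph{gain} of an arriving edge $e=\{u,v\}$ is $g_e=w_e-\phi_u-\phi_v$. If it is positive, \emph{accept} $e$: add $g_e$ to $\phi_u$ and to $\phi_v$, and push $e$ on a stack. When the stream ends, build a matching greedily from the stack, newest edge first.
\end{mdframed}

This is a $2$-approximation, but it may accept every edge of the graph.

\subsection{The Algorithm with a Queue at Every Vertex}\label{sec:queues}
Following \cite{PS}, Ghaffari and Wajc accept $e=\{u,v\}$ only if $g_e\geq\eps(\phi_u+\phi_v)$. Each vertex also queues its accepted edges. When a queue grows longer than $\beta=\frac{3\log(1/\eps)}{\eps}+1$, the new edge \emph{evicts} the oldest one, which is cut out of the stack.

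Most of their proof concerns these evictions. They first compare the gain of an evicted edge with that of its evictor. An evictor may be evicted in turn, so they recursively assign to each surviving edge a binary tree of discarded edges. They then bound the gain of each tree level by level, and finally charge the trees to the output matching. None of these four steps is needed below.

\section{Simplified Algorithm and Analysis}\label{sec:main}
\subsection{The Algorithm with a Global Threshold}
Let $\Gamma$ be the total gain of the edges accepted so far. A matching has at most $n/2$ edges, so we can afford an additive error of $\eps\Gamma/n$ on every edge. We therefore accept an edge only if its gain exceeds this amount. Every acceptance now multiplies $\Gamma$ by at least $1+\eps/n$, so nearly all of $\Gamma$ is due to recent edges, and we store only those. For $0<\eps\leq 1/2$, the number of edges that we store is at most
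\[
K=\left\lceil \frac{n}{\eps}\log_2\frac{6}{\eps}\right\rceil .
\]

\begin{algorithm}[h]
\caption{The Global-Threshold Algorithm}\label{alg:main}
\begin{algorithmic}[1]
\State $S\gets$ empty circular buffer with $K$ cells
\State $\Gamma\gets 0$, and $\phi_v\gets 0$ for all $v\in V$
\For{each edge $e=\{u,v\}$ of the stream}
  \State $g_e\gets w_e-\phi_u-\phi_v$
  \If{$g_e>\eps\Gamma/n$}\label{line:test}\Comment{accept $e$}
    \State add $g_e$ to each of $\phi_u$, $\phi_v$ and $\Gamma$
    \State write $e$ to $S$, overwriting the oldest edge if $S$ is full
  \EndIf
\EndFor
\State $M\gets\emptyset$
\For{each $e\in S$, from newest to oldest}
  \State add $e$ to $M$ if it shares no vertex with an edge of $M$
\EndFor
\State \Return $M$
\end{algorithmic}
\end{algorithm}

\subsection{The Analysis}
Accepted edges have positive gain, so $\Gamma$ and the potentials are nonnegative and never decrease. Moreover, $\sum_v\phi_v=2\Gamma$ at all times. Unless stated otherwise, $\Gamma$, $\phi_v$ and $S$ denote the values at the end of the stream. Three inequalities lead from $w(M^*)$ to $\Gamma$, then to $g(S)$, and then to $w(M)$.

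\begin{lem}\label{lem:opt}
$w(M^*)\leq (2+\eps/2)\,\Gamma$.
\end{lem}
\begin{proof}
Right after an edge $e=\{u,v\}$ is processed, we have $w_e\leq \phi_u+\phi_v+\eps\Gamma/n$. Indeed, either $e$ failed the test in Line~\ref{line:test}, or it was accepted and now $\phi_u+\phi_v=w_e+g_e$. The right-hand side never decreases, so the inequality also holds at the end. Summing it over the at most $n/2$ disjoint edges of $M^*$ gives $w(M^*)\leq\sum_v\phi_v+\eps\Gamma/2=(2+\eps/2)\,\Gamma$.
\end{proof}

\begin{lem}\label{lem:buffer}
$g(S)\geq(1-\eps/6)\,\Gamma$.
\end{lem}
\begin{proof}
If no edge was overwritten, then $g(S)=\Gamma$. Otherwise, $S$ consists of the last $K$ accepted edges. The total gain before them was $\Gamma-g(S)$, and each of them multiplied it by at least $1+\eps/n$. Since $1+x\geq 2^x$ for $x\in[0,1]$,
\[
\Gamma-g(S)\;\leq\;(1+\eps/n)^{-K}\,\Gamma\;\leq\;2^{-\eps K/n}\,\Gamma\;\leq\;\eps\Gamma/6.\qedhere
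\]
\end{proof}

\begin{lem}\label{lem:greedy}
$w(M)\geq g(S)$.
\end{lem}
\begin{proof}
For $e=\{u,v\}\in M$, let $P(e)$ consist of $e$ and all earlier accepted edges that contain $u$ or $v$. When $e$ arrived, each potential was the total gain of the accepted edges at its vertex, so at that time $w_e=g_e+\phi_u+\phi_v\geq g(P(e))$. Every edge of $S$ either belongs to $M$ or shares a vertex with a newer edge of $M$. Hence the sets $P(e)$ cover $S$, and $w(M)\geq\sum_{e\in M}g(P(e))\geq g(S)$.
\end{proof}

Chaining the three lemmas gives the theorem of Ghaffari and Wajc.

\begin{thm}\label{thm:main}
For every $\eps\in(0,1/2]$, Algorithm~\ref{alg:main} deterministically finds a $(2+\eps)$-approximate MWM in one pass, with $O(n\log n\cdot\frac{\log(1/\eps)}{\eps})$ bits of space and $O(1)$ worst-case time per edge. (For larger $\eps$, run it with $\eps=1/2$.)
\end{thm}
\begin{proof}
Since $(2+\eps)\cdot\eps/6\leq\eps/2$, we have
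\[
w(M^*)\;\leq\;(2+\eps/2)\,\Gamma\;\leq\;(2+\eps)(1-\eps/6)\,\Gamma\;\leq\;(2+\eps)\,g(S)\;\leq\;(2+\eps)\,w(M).
\]
The memory holds $K$ edges, a position in the buffer, and $O(n)$ integers of magnitude $O(mW)=\poly(n)$. This is $O(K\log n)$ bits. Processing an edge takes $O(1)$ arithmetic operations and at most one write to the buffer.\footnote{The parameters also fit in $O(\log n)$ bits. We may round $1/\eps$ up to an integer. We may also assume $1/\eps\leq nW$, because at $\eps=1/(nW)$ we have $\eps\, w(M)<1$, so by integrality $M$ is already $2$-approximate. Line~\ref{line:test} then compares the integers $(n/\eps)\,g_e$ and $\Gamma$.}
\end{proof}

\paragraph{Remark} Bounding all lost gain at once also recovers the guarantee of \cite{GW} for their own algorithm (Section~\ref{sec:queues}), namely a ratio of $2(1+6\eps)$ for $\eps\leq 1/4$. There, the last edge evicted at $v$ is followed by at least $\beta-1$ accepted edges at $v$, each multiplying $\phi_v$ by at least $1+\eps$. So the edges evicted at $v$ have total gain at most $(1+\eps)^{1-\beta}\phi_v\leq\eps^2\phi_v$, and summing over $v$ gives $g(S)\geq(1-2\eps^2)\Gamma$. Every edge satisfies $w_e\leq(1+\eps)(\phi_u+\phi_v)$, so $w(M^*)\leq 2(1+\eps)\Gamma$. The proof of Lemma~\ref{lem:greedy} applies unchanged, and the ratio is at most $2(1+\eps)/(1-2\eps^2)\leq 2(1+2\eps)$.

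\section{Extensions}\label{sec:extensions}
In this section $\eps\leq 1/4$. Both variants concern space only, and we do not claim constant time per edge for them.

\paragraph{Storing Large Weights} For arbitrary weights in $[1,W]$ and constant $\eps$, Ghaffari and Wajc outline how to use only $O(n\log n+\log\log W)$ bits. We obtain this bound by storing all numbers as multiples of a common unit. Let $w_{\max}$ be the largest weight seen so far, including the current edge. The unit $q$ is the largest power of two (possibly below $1$) that is at most $\eps w_{\max}/n$; it can be updated without storing $w_{\max}$. Whenever $q$ grows, round $\Gamma$ and all potentials up to multiples of $q$. Round each arriving weight down to a multiple of $q$, and then process the edge as before.

A change of unit from $q$ to $q'$ raises a stored number by at most $q'-q$. Thus all roundings together raise it by at most the final $q$, and each weight is lowered by at most this amount. Consequently, the bound of Lemma~\ref{lem:opt} increases by at most $nq+nq/2$, and that of Lemma~\ref{lem:buffer} decreases by at most $q$. Lemma~\ref{lem:greedy} still holds, since potentials were only raised and weights only lowered. As $nq\leq\eps\,w(M^*)$,
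\[
w(M^*)\leq(2+\eps)(w(M)+q)+3nq/2\leq(2+\eps)\,w(M)+3\eps\,w(M^*),
\]
so the ratio is $2+O(\eps)$. Every stored number is at most $m\,w_{\max}+q$, which is $O(mn/\eps)$ units. For constant $\eps$ it takes $O(\log n)$ bits, and the exponent of $q$ takes $O(\log\log W+\log n)$ bits. The buffer holds no weights.

\paragraph{Removing the Logarithmic Factor} Returning to $W=\poly(n)$, we can reduce the space to $O(\frac{n}{\eps}\log n)$ bits by running several fixed thresholds in parallel, as Kazemi et al.~\cite{KMZLK} do for submodular maximization. Run Algorithm~\ref{alg:main} without its buffer, only to maintain $\Gamma$. By Lemmas~\ref{lem:opt} and~\ref{lem:greedy} with $K=\infty$, the optimum of the edges seen so far always lies in $[\Gamma,3\Gamma]$. For every power of two $\tau$ in the current range $\eps\Gamma/(2n)<\tau\leq\Gamma/n$, keep a copy of the Basic Algorithm that accepts an edge only if its gain in that copy exceeds $\tau$. When an edge arrives, first update $\Gamma$, then start and delete copies as the range requires, and then pass the edge to all $O(\log(1/\eps))$ copies.

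By the proof of Lemma~\ref{lem:greedy}, the total gain of a copy is at most the weight of its matching, and hence at most $3\Gamma$. So copy $\tau$ holds at most $3\Gamma/\tau$ edges. Together, the copies hold at most $12n/\eps$ edges and $O(n\log(1/\eps))$ potentials.

At the end, output the matching $M$ of the copy with $\eps\Gamma/(2n)<\tau\leq\eps\Gamma/n$. This copy missed a prefix of the stream, at the end of which the counter was below $n\tau\leq\eps\Gamma$. The edges of $M^*$ in that prefix thus weigh at most $3\eps\Gamma$. By the proofs of Lemmas~\ref{lem:opt} and~\ref{lem:greedy}, the other edges of $M^*$ weigh at most $2w(M)+n\tau/2$. Since $\Gamma\leq w(M^*)$, we get $w(M^*)\leq 2w(M)+\frac{7}{2}\eps\,w(M^*)$, and the ratio is again $2+O(\eps)$.

\end{document}
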